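\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\PQI}{\mathsf{PQI}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\TWOEXP}{\textsc{2ExpTime}}
\newcommand{\any}{\_}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1. }}

\begin{document}

\title[Inference from Visible Information]{Inference from Visible Information:\\
Short Proofs of the Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that some relations of a database can be seen in full, that the others
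are hidden, and that all of them obey a known logical theory. The positive query
implication problem asks whether a given query is then bound to be true.
Benedikt, Bourhis, ten Cate, Puppis and Vanden Boom showed that the problem is
\EXP-complete in data complexity and \TWOEXP-complete in combined complexity.
Their upper bounds cover guarded negation theories and unions of conjunctive
queries, and their lower bounds need only inclusion dependencies and conjunctive
queries. We give short proofs of all four bounds. Hardness in data complexity
takes one hidden relation, four inclusion dependencies and a query with six
atoms. The same reduction, with two tables replaced by circuits, gives hardness
in combined complexity. Both upper bounds come from one elimination procedure,
which uses no automata.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An observer is shown the exact contents of some relations in a database and
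nothing of the others. The observer also knows a \emph{background theory}, a set
of sentences that the whole database satisfies. If a query is true in every
database compatible with this knowledge, then the observer can infer it, even
though it may speak about hidden relations. Deciding whether this happens is the
\emph{Positive Query Implication} problem, $\PQI$, of Benedikt, Bourhis, ten
Cate, Puppis and Vanden Boom \cite{source}.

\begin{example}\label{ex:walk}
A railway publishes its network $\mathsf{Track}$, the depots $\mathsf{Depot}$ of
its trains, and its stations with a $\mathsf{Customs}$ post. The routes are kept
in a hidden relation $\mathsf{Run}$, known to satisfy
\begin{align*}
\mathsf{Depot}(x,u) &\rightarrow \exists v~\mathsf{Run}(x,u,v)\\
\mathsf{Run}(x,u,v) &\rightarrow \mathsf{Track}(u,v)\\
\mathsf{Run}(x,u,v) &\rightarrow \exists w~\mathsf{Run}(x,v,w).
\end{align*}
The query $\exists x\,u\,v~\mathsf{Run}(x,u,v)\wedge\mathsf{Customs}(u)$ can be
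inferred exactly when there is a depot from which every infinite walk meets a
customs post. Although the theory has no disjunction, it makes each train
\emph{choose} a walk in a visible graph. Our lower bounds rest on this effect.
\end{example}

\myparagraph{Our results}
The hardness result singled out in \cite{source} is that $\PQI$ is \EXP-hard for
a \emph{fixed} conjunctive query and a \emph{fixed} set of inclusion
dependencies. We reprove it together with the rest of the classification it
belongs to:
\begin{itemize}
\item For guarded negation theories and unions of conjunctive queries, $\PQI$ is
in \EXP{} in data complexity and in \TWOEXP{} in combined complexity, and it is
finitely controllable (Theorem~\ref{thm:upper}).
\item Both bounds are tight for inclusion dependencies and conjunctive queries
(Theorems~\ref{thm:data} and~\ref{thm:combined}).
\end{itemize}
These are Theorems 4.1, 4.2, 4.6 and 4.8 of \cite{source}, with no added
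hypothesis. (Numbers and counts refer to the arXiv version.) No lemma of that
paper is used. Beyond textbook facts on alternating machines and circuits, we
cite one result, the finite model property of the guarded negation fragment. As
in \cite{source}, it serves to pass from arbitrary instances to finite ones. The
lower bounds do not need it.

\myparagraph{Our techniques}
Three ideas account for the savings.
\begin{itemize}
\item {\bf Configurations as walks.} The data complexity reduction in
\cite{source} has twenty relations, fourteen dependencies and a union of nine
queries, each detecting one kind of error. A further reduction then removes the
union. We let a configuration of a machine be a walk in a visible graph, and we
never check that a hidden value describes only one configuration: if it
describes several, any of them will do. Just one kind of error is left, so a
single conjunctive query suffices. We need four relations and four dependencies.
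\item {\bf Circuits in place of tables.} Combined complexity needs no second
simulation of a machine. We describe two visible relations of the first
reduction by circuits.
\item {\bf Envelopes in place of automata.} The data complexity upper bound in
\cite{source} goes through tree codes, specializations of queries and two-way
alternating automata. We instead enclose each piece of a model in a small finite
structure, its envelope, which contains a copy of every small pattern in the
model. A match of the query can then be folded from child to parent until it
lies in a single envelope, where it is excluded by inspection.
\end{itemize}

\myparagraph{Organization}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:def} fixes
the terminology. Section~\ref{sec:pqi} proves the upper bounds and then the
lower bounds. Section~\ref{sec:conc} concludes.

\section{Related Work}\label{sec:related}

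The closest work is \cite{source} and its conference version \cite{lics16}. We
know of no later simplification of their proofs. We keep several of their
devices: dependencies that drive a hidden value along a visible successor
relation, a visible table of illegal transitions, bit tuples as addresses on an
exponential tape, and the sentence that yields finite controllability.

In the database literature, the problem goes back to answering queries from exact
views \cite{AD98}. In description logic, visible relations are called closed
predicates. The data complexity studied there is at the level of \textsc{coNP}
\cite{FIS11,LSW19}, while the combined complexity reaches \TWOEXP{} even for
lightweight logics \cite{NOS16}. Another simulation of alternating machines with
inclusion dependencies, for a related disclosure problem, appears in
\cite{BBJT19}. Evaluating Boolean gates through stored truth tables is a known
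device \cite{GP03}, and so is gaining an exponential in complexity by describing
the input with circuits \cite{PY86}.

Our algorithm follows the pattern of type elimination \cite{Pratt79}, which
underlies the decision procedure for the guarded fragment \cite{Gradel99}. Mosaic
procedures for query answering usually label each piece with partial matches of
the query (see e.g.\ \cite{LMN23}), and envelopes do that job here.
Lemma~\ref{lem:nf} is a variant of the Scott normal form used in \cite{BtCS15},
and condition $(\dagger)$ below is a one-way, bounded relative of the guarded
negation bisimulations of that paper. Automata remain in use for extensions of
guarded negation with recursion \cite{FFN26}, which we do not treat.

\section{Definitions}\label{sec:def}

A \emph{schema} $\bS$ is a finite set of relations, each declared \emph{visible}
or \emph{hidden}. An \emph{instance} is a set of facts over $\bS$, and its
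\emph{visible part} consists of the facts over visible relations. A
\emph{structure} is an instance together with a non-empty domain containing its
values. Constants denote themselves.

An \emph{atom} is a relational atom, an equality, $\true$ or $\false$. A formula
is \emph{positive} if it is built from atoms with $\wedge$, $\vee$ and $\exists$.
We write positive formulas in prenex form. A \emph{conjunctive query} (CQ) is an
existentially quantified conjunction of relational atoms, and a UCQ is a
disjunction of CQs. All our queries are sentences. An \emph{inclusion dependency}
(ID) is a sentence $\forall\bar x\,(\alpha\rightarrow\exists\bar y\,\beta)$,
where $\alpha$ and $\beta$ are relational atoms without constants or repeated
variables. We omit the universal quantifiers.

The \emph{guarded negation fragment} (GNFO) is built from atoms with $\wedge$,
$\vee$, $\exists$ and the construct $\alpha\wedge\neg\psi$, where the atom
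$\alpha$ contains every free variable of $\psi$. It can express UCQs, their
negations, and IDs. Following \cite{source}, background theories are finite and
domain independent.

\begin{theorem}[\cite{BtCS15}; see also {\cite[Section 2]{BBtC18}}]\label{thm:fmp}
If a GNFO sentence, possibly with equality and constants, has a model, then it has
a finite model.
\end{theorem}

\begin{definition}
Let $Q$ be a UCQ and $\Sigma$ a theory over $\bS$, and let $\V$ be a finite
instance of the visible relations. A \emph{counterexample} is an instance that has
visible part $\V$, satisfies $\Sigma$ and falsifies $Q$. We put
$\PQI(Q,\Sigma,\bS,\V)=\true$ if there is no finite counterexample.
\end{definition}

The problem is \emph{finitely controllable} if allowing infinite counterexamples
does not change the answer. For \emph{data complexity} only $\V$ is the input,
and for \emph{combined complexity} all four arguments are.

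We use one elementary observation. Suppose a positive sentence of length at most
$k$ holds in a structure $\F$. Fix witnesses for its quantifiers. The facts
matched by its true atoms form a set of size at most $k$, which we call a
\emph{support}. If a map $\dom(\F)\to\dom(\F')$ fixes the constants of the
sentence and sends a support to facts of $\F'$, then the sentence holds in $\F'$.

\section{Positive Query Implication}\label{sec:pqi}

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
For UCQs $Q$ and GNFO theories $\Sigma$, the problem $\PQI(Q,\Sigma,\bS,\V)$ is
in \EXP{} in data complexity and in \TWOEXP{} in combined complexity. It is
finitely controllable.
\end{theorem}

Let $\varphi$ be the GNFO sentence $\bigwedge\Sigma\wedge\neg Q$. Let $D$ consist
of the values of $\V$, the constants of $\varphi$, and one extra value to make it
non-empty. A \emph{world} is a structure, finite or not, whose domain contains $D$
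and whose visible part is $\V$. By domain independence, a counterexample exists
iff some world satisfies $\varphi$.

We first remove the nesting of negations. A \emph{rule} is a sentence
$\alpha(\bar x)\rightarrow\psi(\bar x)$, universally quantified, in which $\alpha$
is an atom with variables $\bar x$ and $\psi$ is positive.

\begin{lemma}\label{lem:nf}
From $\varphi$ one can compute in polynomial time a set $\Gamma$ of rules and a
positive sentence $P$, using additional hidden relations, such that a structure
satisfies $\varphi$ iff it has an expansion satisfying $\Gamma\wedge\neg P$.
\end{lemma}

\begin{proof}
Begin with $\Gamma=\emptyset$ and $P=\false$. While $\varphi$ contains a negation,
take an innermost one, $\alpha(\bar x)\wedge\neg\psi(\bar x)$, so that $\psi$ is
positive. Replace $\neg\psi$ by $R(\bar x)$ for a new hidden relation $R$. Add the
rule $\alpha\rightarrow R(\bar x)\vee\psi$ to $\Gamma$ and the disjunct
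$\exists\bar x\,(R(\bar x)\wedge\psi)$ to $P$. Interpreting $R$ as the complement
of $\psi$ satisfies the rule and falsifies the disjunct. Conversely, these two
requirements make $R$ agree with $\neg\psi$ wherever $\alpha$ holds. So the step
preserves the models of $\varphi\wedge\Gamma\wedge\neg P$, up to the choice of
$R$. Once $\varphi$ is positive, add the rule $\true\rightarrow\varphi$. Each
$\psi$ leaves $\varphi$ when it is copied, so the output has polynomial size.
\end{proof}

Let $k\ge2$ bound the lengths of $\Gamma$ and $P$, as well as the number of
relations and their arities. Note that $k$ does not depend on $\V$.

\begin{definition}
A \emph{mosaic} is a pair $(C,W)$ of finite worlds such that $C\subseteq W$ and $W$
falsifies $P$. We call $C$ the \emph{core} and $W$ the \emph{envelope}. A
\emph{demand} of $(C,W)$ is a rule $\alpha\rightarrow\psi$ of $\Gamma$ together
with a tuple $\bar a$ such that $C\models\alpha(\bar a)$. A mosaic $(C',W')$
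\emph{answers} this demand if $\bar a$ lies in $C'$, $C'\models\psi(\bar a)$, and
\begin{itemize}
\item[$(\dagger)$] every set of at most $k$ facts of $W'$ is sent to facts of $W$
by some map $\dom(W')\to\dom(W)$ that is the identity on $D\cup\bar a$.
\end{itemize}
A set of mosaics is \emph{closed} if each demand of a member is answered by a
member.
\end{definition}

\begin{lemma}\label{lem:sound}
If there is a non-empty closed set of mosaics, then some world satisfies
$\Gamma\wedge\neg P$.
\end{lemma}

\begin{proof}
Build a tree labelled with copies of members of the set, starting from any member.
For each demand of a node, with tuple $\bar a$, add a child that answers it, and
rename the values of the child outside $D\cup\bar a$ to fresh ones. The union $\F$
of all the cores is a world. An atom $\alpha(\bar a)$ true in $\F$ is true in one
core. So for each rule $\alpha\rightarrow\psi$, the positive formula
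$\psi(\bar a)$ holds in the core of a child, and hence in $\F$. Thus
$\F\models\Gamma$.

Suppose that $\F\models P$. Then $P$ holds in the union of the envelopes of some
finite subtree containing the root. Take a smallest such subtree. It is not the
root alone, since envelopes falsify $P$. So it has a leaf $(C',W')$ that was added
for a demand with tuple $\bar a$. Let $U$ be the union of the envelopes of its
other nodes. Then $U$ contains the envelope of the leaf's parent, and it shares
only the values $D\cup\bar a$ with $W'$.

Take a support of $P$ in $U\cup W'$ and apply $(\dagger)$ to those of its facts that
lie in $W'$. The resulting map fixes the shared values, so we can extend it by the
identity on $\dom(U)$. It then sends the whole support into $U$. Hence
$U\models P$, which contradicts minimality.
\end{proof}

Put $m=|D|+2k^2$ and $N=m^{2k^2}$. A mosaic is \emph{small} if its envelope has at
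most $N$ values and at most $N$ facts.

\begin{lemma}\label{lem:complete}
If a world $\F$ satisfies $\Gamma\wedge\neg P$, then there is a non-empty closed
set of small mosaics.
\end{lemma}

\begin{proof}
Let $X\subseteq\dom(\F)$ consist of $D$ and at most $k$ further values, and let
$C_X$ be the substructure of $\F$ induced on $X$. Call two sets of at most $k$
facts of $\F$ equivalent if they differ by a bijective renaming of the values
outside $X$. Form $W_X$ by adding to $C_X$ one representative of each class. Since
$W_X\subseteq\F$, it falsifies $P$. A set of at most $k$ facts has at most $k^2$
values, so it can be renamed into a fixed superset of $X$ of size $m$. There are
therefore at most $(1+km^k)^k\le m^{k^2+k}$ classes, and $(C_X,W_X)$ is a small
mosaic.

These mosaics form a closed set. Indeed, consider a demand of $(C_X,W_X)$, given by
$\alpha\rightarrow\psi$ and $\bar a$. Then $\F\models\psi(\bar a)$. Let $Y$ consist
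of $D$, $\bar a$, and witnesses for the quantifiers of $\psi$. The rule has at most
$k$ variables, so $|Y\setminus D|\le k$, and $C_Y\models\psi(\bar a)$. Any set of
at most $k$ facts of $W_Y$ lies in $\F$. Hence $W_X$ contains a copy of it under a
renaming that fixes $X\supseteq D\cup\bar a$. This gives $(\dagger)$, so
$(C_Y,W_Y)$ answers the demand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a pool of $N$ values containing $D$, and list the small mosaics over it.
Repeatedly delete any mosaic with a demand that no remaining mosaic answers. What
survives is the largest closed subset of the list. If it is non-empty, there is a
counterexample by Lemmas~\ref{lem:nf} and~\ref{lem:sound}. Conversely, suppose there
is a counterexample, and take the closed set of Lemma~\ref{lem:complete}. The copies
of its members inside the pool, with $D$ fixed, again form a closed set, because an
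answer can be renamed into the pool without moving $D\cup\bar a$. So they survive.

As $k\le N$, the list has $2^{\mathrm{poly}(N)}$ entries, and each test takes time
$2^{\mathrm{poly}(N)}$ by exhaustive search. The number $N$ is polynomial in $|\V|$
when $k$ is fixed, and exponential in the input size in general. This gives both
bounds, for counterexamples of arbitrary size.

Finally, the worlds satisfying $\varphi$ are, up to isomorphism, the models of the
GNFO sentence
\[
\varphi\wedge\bigwedge\V\wedge\bigwedge_{\substack{a,b\in D\\ a\ne b}}\neg(a=b)
\wedge\bigwedge_{R\text{ visible}}\neg\exists\bar x\,
\Big(R(\bar x)\wedge\neg\!\!\bigvee_{R(\bar a)\in\V}\!\!\bar x=\bar a\Big).
\]
By Theorem~\ref{thm:fmp}, if there is one then there is a finite one.
\end{proof}

\subsection{Lower bounds}

Recall that \EXP{} and \TWOEXP{} consist of the languages accepted by alternating
Turing machines in polynomial and in exponential space, respectively \cite{CKS81}.
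Both classes are closed under complement. Take such a machine $M$, with one tape
and binary branching, that halts on every branch. On an input $w$ of length $n$ it
starts on cell $0$ and stays within cells $0,\dots,s-1$, where $s\ge n+3$. It never
writes the blank $\sqcup$, using a synonym instead.

We view $M$ as a game. In each round Adam picks a bit $d$. The state, the scanned
symbol and $d$ determine a symbol to write, a head move (possibly none), and a set
of states from which Eve picks the next one. A universal branching is decided by
$d$. An existential branching is a round in which Eve picks between two auxiliary
states, one for each transition. Accepting states loop, and rejecting states offer
the empty set. Thus $M$ accepts $w$ iff Eve has a strategy to play forever.

Write configurations as words $c=c_0\cdots c_{s-1}$ over a fixed alphabet $\Delta$,
with the state attached to the scanned symbol, and let $c^w$ be the initial one.
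Cell numbers are taken modulo $s$. The new content of a cell depends only on $d$,
on that cell and its two neighbours, and, in the one cell where the head lands, on
Eve's choice. So there are functions $f_0,f_1\colon\Delta^3\to2^\Delta$ such that
Eve's options from $c$ after the bit $d$ are exactly the words $c'$ with
\[
c'_i\in f_d(c_{i-1},c_i,c_{i+1})\qquad\text{for all } i.
\]
For arbitrary words $c,c'\in\Delta^s$, call $c'$ a \emph{$d$-successor} of $c$ when
this condition holds. Then $M$ accepts $w$ iff
\begin{itemize}
\item[$(\star)$] some set $G\subseteq\Delta^s$ contains $c^w$, and contains a
$0$-successor and a $1$-successor of each of its members.
\end{itemize}
If $M$ accepts, we may take for $G$ the configurations reachable under a winning
strategy. In each of them the letters $\sqcup$ form a (possibly empty) suffix.

\begin{theorem}\label{thm:data}
There are a schema $\bS$, a set $\Sigma$ of four IDs and a CQ $Q$ such that
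$\PQI(Q,\Sigma,\bS,\V)$ is \EXP-hard in data complexity.
\end{theorem}

\begin{proof}
The schema has visible relations $I,E,B$ and one hidden relation $H$. Read
$H(x,u,v,y)$ as ``$x$ walks along the edge from $u$ to $v$, and there spawns $y$''.
Each underscore below is a new variable, quantified universally on the left of an
arrow and existentially elsewhere. The theory $\Sigma$ is
\begin{align}
I(x,u) &\rightarrow H(x,u,\any,\any) \label{id:init}\\
H(\any,u,v,\any) &\rightarrow E(u,v) \label{id:edge}\\
H(x,\any,v,\any) &\rightarrow H(x,v,\any,\any) \label{id:walk}\\
H(\any,\any,\any,y) &\rightarrow H(y,\any,\any,\any) \label{id:child}
\end{align}
and $Q$ is the existential closure of
\begin{multline*}
H(x,u,\any,y)\wedge H(x,u_1,\any,\any)\wedge H(x,u_2,\any,\any)\wedge
H(x,u_3,\any,\any)\\
{}\wedge H(y,u_4,\any,\any)\wedge B(u,u_1,u_2,u_3,u_4).
\end{multline*}

A \emph{vertex} is a pair $(i,a)$ of a cell number and a letter of $\Delta$. The
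visible instance $\V_w$ is as follows.
\begin{itemize}
\item $I$ contains $\big(x_0,(i,c^w_i)\big)$ for $0\le i\le n+1$, where $x_0$ is a
new value.
\item $E$ contains all pairs $\big((i,a),(i+1,b)\big)$, except those with $i<s-1$,
$a=\sqcup$ and $b\neq\sqcup$.
\item $B$ contains all tuples
$\big((j,e),(i-1,a_1),(i,a_2),(i+1,a_3),(i,b)\big)$ with
$b\notin f_{j\bmod2}(a_1,a_2,a_3)$.
\end{itemize}
When $s$ is polynomial in $n$, we can compute $\V_w$ in polynomial time. We show,
for any $s$, that $M$ accepts $w$ iff there is a finite counterexample.

Suppose that $M$ accepts $w$. Take $G$ as in $(\star)$, with the blanks of each word
forming a suffix, and choose a $d$-successor $\sigma_d(c)\in G$ for each $c\in G$
and each bit $d$. Use the words of $G$ as values, identifying $c^w$ with $x_0$, and
put
\[
H=\big\{\big(c,\,(i,c_i),\,(i+1,c_{i+1}),\,\sigma_{i\bmod2}(c)\big)
\;:\;c\in G,\ 0\le i<s\big\}.
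\]
Dependency \eqref{id:edge} holds because the blanks form a suffix. The other three
hold because each word of $G$ has a fact for every cell. In any match of the five
$H$-atoms of $Q$, we have $x=c$, $u=(j,c_j)$ and $y=\sigma_{j\bmod2}(c)$ for some
$c$ and $j$. Moreover $u_1,u_2,u_3$ have the form $(i,c_i)$, and $u_4$ has the form
$(i,y_i)$. As $y$ is a $(j\bmod2)$-successor of $c$, the $B$-atom fails. So we have
a finite counterexample.

Conversely, take any counterexample. Say that $x$ \emph{holds} $u$ if
$H(x,u,\any,\any)$, and that $x$ \emph{spells} the word $c$ if it holds $(i,c_i)$
for every $i$. By \eqref{id:edge} and \eqref{id:walk}, a value that holds a vertex
also holds an out-neighbour of that vertex in $E$. It therefore holds a vertex for
every cell, and spells at least one word. The value $x_0$ spells $c^w$: by
\eqref{id:init} it holds the right vertices up to $(n+1,\sqcup)$, and from there to
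the last cell the edges lead only from blank to blank.

Let $G$ be the set of all words spelled by some value. Suppose that $x$ spells $c$,
and let $d\in\{0,1\}$. Since $x$ holds $(d,c_d)$, there is a fact
$H(x,(d,c_d),\any,y)$. By \eqref{id:child}, $y$ holds some vertex, so it spells some
$c'\in G$. Any cell $i$ with $c'_i\notin f_d(c_{i-1},c_i,c_{i+1})$ would give a
match of $Q$. Hence $c'$ is a $d$-successor of $c$. Thus $(\star)$ holds, and $M$
accepts $w$.
\end{proof}

For combined complexity we keep this reduction and only compress it.

\begin{theorem}\label{thm:combined}
For CQs $Q$ and sets $\Sigma$ of IDs, $\PQI(Q,\Sigma,\bS,\V)$ is \TWOEXP-hard in
combined complexity.
\end{theorem}

\begin{proof}
Apply the previous construction with $s=2^{\mathrm{poly}(n)}$. Code the vertices by
bit tuples of a common length $\mathrm{poly}(n)$, and replace each vertex position
and each vertex variable by a tuple of that length. The relation $I$ has only $n+2$
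facts and stays as it is. The relations $E$ and $B$ are too large to list, but
membership in them is decidable in time $\mathrm{poly}(n)$. So we can build, in
polynomial time, Boolean circuits that accept exactly the codes of their tuples. We
use NOT gates and AND gates with two distinct inputs, and we let every input wire
feed some gate.

Replace $E$ and $B$ by visible relations $\mathsf{And}$ and $\mathsf{Not}$, holding
the two truth tables, and $\mathsf{One}=\{1\}$. For $R\in\{E,B\}$, let
$\theta_R(\bar z,\bar g)$ be the conjunction of one $\mathsf{And}$- or
$\mathsf{Not}$-atom per gate of the circuit for $R$, and a $\mathsf{One}$-atom for
its output. Here $\bar z$ names the inputs and $\bar g$ the gates. Then
$\exists\bar g\,\theta_R(\bar z,\bar g)$ holds iff $\bar z$ codes a tuple of $R$,
and no atom repeats a variable.

In $Q$, replace the $B$-atom by $\exists\bar g\,\theta_B$. In $\Sigma$, replace
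\eqref{id:edge} by the following IDs, where $T$ is a new hidden relation:
\begin{align*}
H(\any,\bar u,\bar v,\any)&\rightarrow\exists\bar g~T(\bar u,\bar v,\bar g)\\
T(\bar u,\bar v,\bar g)&\rightarrow\gamma
\qquad\text{for each atom $\gamma$ of $\theta_E(\bar u,\bar v,\bar g)$.}
\end{align*}
For a given $H$, some $T$ satisfies these IDs iff the pair $(\bar u,\bar v)$ in each
$H$-fact codes an edge of $E$. So coding and decoding vertices turns finite
counterexamples for the old input into finite counterexamples for the new one, and
back. The new input is computable in polynomial time.
\end{proof}

As in \cite{source}, the hard instances are \emph{realizable}: they are visible
parts of models of $\Sigma$. Indeed, every vertex has an outgoing edge, so
$H=\{(x_0,u,v,x_0):(u,v)\in E\}$ satisfies \eqref{id:init}--\eqref{id:child}, and
this model can be coded as in the last proof.

\subsection{Summary for Positive Query Implication}

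The table applies to every class of theories between IDs and GNFO, such as linear
or frontier-guarded tuple-generating dependencies, and to both CQs and UCQs.

\begin{center}
\begin{tabular}{l|lll}
 & $\PQI$ & upper bound & lower bound\\ \hline
data complexity & \EXP-complete & Thm.~\ref{thm:upper} & Thm.~\ref{thm:data}\\
combined complexity & \TWOEXP-complete & Thm.~\ref{thm:upper} &
Thm.~\ref{thm:combined}
\end{tabular}
\end{center}

\section{Conclusions}\label{sec:conc}

The complexity of positive query implication follows from one reduction and one
elimination procedure. The procedure uses nothing about $\varphi$ except that it is
in GNFO. Taking $\varphi=\bigwedge\Sigma\wedge Q$ therefore gives the same upper
bounds for negative query implication, which asks whether $Q$ is bound to be false.
We have not revisited the other results of \cite{source} on that problem, or those
on the schema-level problems.

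\end{document}
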